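\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\chiM}{\chi_{\mathrm{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lk}{\operatorname{Lk}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Brooks's theorem for the measure half of the $2n+1$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{03E15; 05C15, 28A05}
\keywords{Measurable chromatic number; Brooks's theorem; graphs
generated by functions}

\begin{document}

\begin{abstract}
Let $G_F$ be the graph generated by $n\ge2$ Borel functions on a
standard Borel space. Pelayo G\'omez proved that its measurable
chromatic number is at most $2n+1$. We show that $2n$ colors suffice
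unless $G_F$ contains the complete graph $K_{2n+1}$, and that in
general the last color is needed only once in each such clique. The
functions and the measure are arbitrary; in particular, degrees may be
uncountable. The statement fails for $n=1$ and for Borel colorings.
\end{abstract}

\maketitle

\section{Statement and context}

Let $F_0,\dots,F_{n-1}$ be Borel maps from a standard Borel space $X$
to itself. The edges of the graph $G_F$ are the pairs $\{x,F_i(x)\}$
with $F_i(x)\ne x$. Given a Borel probability measure $\mu$, write
$\chi_\mu(G_F)$ for the least number of colors in a $\mu$-measurable
proper coloring of the whole of $X$. As in \cite{KM}, $\chiM(G_F)$ is
the supremum of these numbers over all $\mu$.

Counting edges shows that $\chi(G_F)\le2n+1$, and the search for
definable versions of this bound goes back to Kechris, Solecki, and
Todor\v{c}evi\'c \cite{KST}. Pelayo G\'omez \cite{PG} proved
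$\chiM(G_F)\le2n+1$, answering the measure half of
\cite[Problem~5.14]{KM}. Bernshteyn, Hou, Shinko, and Weilacher
\cite{BHSW} then gave a randomized Borel version, Chen \cite{Chen}
obtained Borel colorings for bounded-to-one functions, and Pelayo
G\'omez \cite{PGB} settled the Baire half. All these results use
$2n+1$ colors, and $K_{2n+1}$ shows that they are sharp. For $n\ge2$,
Brooks's theorem \cite{Br} implies that this clique is the only
obstruction to an abstract $2n$-coloring. Conley, Marks, and
Tucker-Drob \cite{CMT} proved a measurable Brooks theorem for graphs of
bounded degree. It yields $2n$ colors when $G_F$ has no $K_{2n+1}$ and
all degrees are at most $2n$, as happens for injective functions, but
not when larger degrees occur. For finite sparse graphs there is a
related distributed algorithm \cite{ABBE}.

We show that no hypothesis on degrees is needed.

\begin{theorem}\label{thm:main}
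Let $n\ge2$, let $F_0,\dots,F_{n-1}\colon X\to X$ be Borel, and let
$\mu$ be a Borel probability measure on $X$. If $G_F$ contains no
$K_{2n+1}$, then it has a proper $2n$-coloring, defined on all of $X$,
that is Borel on a forward-invariant $\mu$-conull Borel set. In general
there is such a coloring with one extra color, which occurs exactly
once in each copy of $K_{2n+1}$ and nowhere else. Consequently
\[
 \chiM(G_F)\le2n\iff\chi(G_F)\le2n\iff K_{2n+1}\not\subseteq G_F .
\]
\end{theorem}

\begin{remark}[optimality]
For $n=1$ an irrational rotation is a counterexample. The null set
cannot be dispensed with, since Marks \cite{Marks} constructed acyclic
graphs $G_F$ of Borel chromatic number $2n+1$. Finally, $2n$ cannot be
lowered even if $K_{2n}$ is also excluded. Orient $K_{2n}$ as a regular
tournament on $2n-1$ vertices together with a sink $w$. Glue two copies
at $w$, and replace one arc $u\to w$ of the first and one arc $u'\to w$
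of the second by $u\to u'$. This Haj\'os join has out-degrees at most
$n$, contains no $K_{2n}$, and has chromatic number $2n$.
\end{remark}

\begin{remark}[the method]
With $2n+1$ colors, recoloring shrinks the set of conflicts
geometrically \cite{PG,BHSW}. With $2n$ colors it is critical:
uncolored vertices travel backwards along a random walk. We take a
partial coloring that cannot be cheaply improved, and show that
uncolored vertices can reach a typical vertex through at most two of
its neighbors. An entropy estimate shows that they arrive evenly from
all directions. For $n\ge3$ these facts conflict unless very few
vertices are uncolored. For $n=2$ one rigid pattern survives, and we
penalize it separately.

The envelope measures, the Radon--Nikodym bookkeeping, and the
extension from a forward core come from \cite{PG}. The first-moment
bound for random recoloring is that of \cite{BHSW}. Moving uncolored
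vertices and using Gallai trees are familiar from \cite{PS,CMT,ABBE},
and the entropy estimate is in the spirit of \cite{KV}.
\end{remark}

\section{The proof}

Fix $n\ge2$. Until the proof of Theorem~\ref{thm:main} itself, assume
that $G=G_F$ contains no $K_{2n+1}$. Give each edge exactly one
direction, in a Borel way, so that all arcs have the form
$x\to F_i(x)$. Let $N^+(x)$ be the set of out-neighbors of $x$, let
$N^+[x]=N^+(x)\cup\{x\}$, and let $N[x]$ consist of $x$ and all its
neighbors. Finite vertex sets are identified with the subgraphs they
induce. A \emph{path} $\pi$ is directed, may repeat vertices, and has
length $|\pi|\ge0$. The \emph{random walk} follows each outgoing arc
with probability $1/n$ and dies with the remaining probability. Its
transition operator is
\[
 Pf(x)=\frac1n\sum_{y\in N^+(x)}f(y).
\]
In the lemmas, a \emph{coloring} is a Borel proper partial coloring
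with $2n$ colors. The uncolored vertices of $c$ are its \emph{holes},
and they form the set $U(c)$.

A \emph{Gallai tree} is a finite connected graph whose blocks are
cliques or odd cycles. By the theorem of Borodin and of Erd\H{o}s,
Rubin, and Taylor \cite{ERT}, any other finite connected graph can be
properly colored from arbitrary lists, provided each vertex has a list
at least as large as its degree.

\begin{lemma}[edge count; essentially \cite{Ga}]\label{lem:gallai}
Let $C\ne K_{2n+1}$ be a Gallai tree of maximum degree at most $2n$,
and let $e(C)$ be $n|C|$ minus the number of its edges. Then
$e(C)\ge\max(n,|C|/(8n))$. If $C$ has no bridge, then $e(C)\le3n-3$
implies that $C$ is a clique, and $e(C)\le2n-2$ implies that $C$ is
$K_1$ or $K_{2n}$.
\end{lemma}

\begin{proof}
Assume $C\ne K_1,K_{2n}$. We have $e(C)=n+\sum_B(e(B)-n)$, summed over
the blocks. The summand is $(m-1)(2n-m)/2$ for $K_m$ and $(n-1)m-n$ for
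an $m$-cycle. It vanishes for $K_{2n}$ and is at least
$\max(n-1,|B|/4)$ otherwise. By the degree bound, the only other blocks
that can meet a block $K_{2n}$ are bridges. Hence
$|C|\le2n\sum_{B\ne K_{2n}}|B|$, which gives the first assertion. If
$C$ is bridgeless with at least two blocks, then $e(C)\ge3n-2$. A cycle
of length at least $5$ has $e(C)\ge5n-5$, and the remaining cliques
have $e(C)\ge2n-1$.
\end{proof}

\medskip\noindent\emph{Stable colorings.}
If $n=2$, call $x$ \emph{locked} for $c$ if $x$ is colored, it has two
out-neighbors of a common color, and no path of length $2$ from $x$
ends at a vertex of color $c(x)$. If $n\ge3$, no vertex is locked. Let
$\Lk(c)$ be the set of locked vertices, and put
\[
 \psi^c_0=\one_{\Lk(c)},\qquad \psi^c_{t+1}=\one_{\Lk(c)}\,P\psi^c_t .
\]
Thus $\psi^c_t(x)$ is the probability that the walk from $x$ stays in
$\Lk(c)$ for $t$ steps.

Let $k$ be a sufficiently large integer. Asymptotic notation refers to
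$k\to\infty$, and constants depend only on $n$. Put
\[
 \eps=8^{-k},\qquad T=\lceil\exp(k^{2/3})\rceil,\qquad
 \gamma=T^{-3},\qquad \delta=\exp(-k^{3/4}).
\]
Fix an integer $1\le L\le8^{\sqrt k}$ and a Borel measure $\nu$ with
\begin{equation}\label{eq:sub}
 \nu(X)\le1,\qquad
 \int Pf\,d\nu\le(1+\eps)\int f\,d\nu\quad\text{for Borel }f\ge0 .
\end{equation}
Unmarked integrals are taken with respect to $\nu$. Define
\[
 d(c,c')=\nu\{c\ne c'\},\qquad
 \Phi(c)=\nu(U(c))+2^{-k}\int\psi^c_L ,
\]
and call $c$ \emph{stable} if $\Phi(c')\ge\Phi(c)-\eps\,d(c,c')$ for
all colorings $c'$. A walk that stays in $\Lk(c')$ either stays in
$\Lk(c)$ or meets $\Lk(c')\setminus\Lk(c)$. So by \eqref{eq:sub}, any
two colorings satisfy
\begin{equation}\label{eq:lock}
 \int\psi^{c'}_L\le\int\psi^c_L-\int_{X\setminus\Lk(c')}\psi^c_L
   +O(L)\,\nu\bigl(\Lk(c')\setminus\Lk(c)\bigr).
\end{equation}
The last term is $O(L)\,d(c,c')$; in particular $\Phi$ is Lipschitz.

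Our random constructions attach independent finitely-valued labels to
the vertices. To keep the outcomes Borel, take a finite Borel partition
of $X$ and give all points of a cell the same label. Each probability
computed at a vertex $x$ involves the labels of only finitely many
vertices, depending on $x$ in a Borel way. For a fine enough partition
these vertices lie in distinct cells, except for a set of $x$ of
arbitrarily small measure. All integrands are bounded in terms of $k$,
so the resulting errors are as small as we please, and we omit them. A
random coloring thus takes finitely many values, all Borel.

We shall prove that both terms of $\Phi$ are essentially absent from a
stable coloring, starting with the second.

\begin{lemma}[few locked paths]\label{lem:locked}
If $c$ is stable, then $\int\psi^c_{8^k}\le e^{-k^3}$.
\end{lemma}

\begin{proof}
Suppose not, so that $n=2$. The functions $\psi_t=\psi^c_t$ decrease,
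and $\int\psi_{8^k}^2\ge e^{-2k^3}$. Hence some $f=\psi_t\ne0$ satisfies
\[
 \int fPf\ge\int\psi_{t+1}^2\ge(1-2k^3\eps)\int f^2>0 .
\]
By \eqref{eq:sub},
$\int\sum_{y\in N^+(x)}(f(x)-f(y))^2=O(k^3\eps)\int f^2$. The
Cauchy--Schwarz inequality gives
$\int\sum_{y\in N^+(x)}|f(x)^2-f(y)^2|=O(\sqrt{k^3\eps})\int f^2$. So
some level set $W=\{f^2>a\}\subseteq\Lk(c)$ of positive measure has
\[
 \partial:=\int\sum_{y\in N^+(x)}|\one_W(x)-\one_W(y)|
 =O(\sqrt{k^3\eps})\,\nu(W)=o(2^{-k})\,\nu(W).
\]

Identify the colors with $\Z_2^2$, and recolor each $x\in W$ by
$c(x)+c(y)$, where $y\in N^+(x)$. As $W$ is locked, this is well
defined, nonzero, and proper on $W$. Next mark each vertex of $W$ with
probability $1/2$, and give color $0$ to the marked vertices with no
marked out-neighbor. Finally uncolor the tail of every monochromatic
arc of $G$, and call the result $c'$. The new holes have measure at
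most $\partial$, and $d(c,c')\le2\nu(W)$.

If $N^+[x]\subseteq W$, then with probability at least $1/16$ exactly
one out-neighbor of $x$ receives color $0$, so $x\notin\Lk(c')$. Also
$\int_W(1-\psi_L)=O(L\partial)$. A newly locked vertex lies outside $W$
and has a path of length at most $3$ into $W$, so these vertices have
measure $O(\partial)$. By \eqref{eq:lock},
$\Ex\Phi(c')\le\Phi(c)-\Omega(2^{-k})\nu(W)$, contradicting stability.
\end{proof}

\medskip\noindent\emph{Loads.}
By disintegration and \eqref{eq:sub}, there is a Borel family of
measures $\lambda_y$, of total mass at most $n(1+\eps)$ and
concentrated on the in-neighbors of $y$, such that
\[
 \int\sum_{y\in N^+(x)}f(x,y)\,d\nu(x)
 =\iint f(x,y)\,d\lambda_y(x)\,d\nu(y)
 \qquad(f\ge0\text{ Borel}).
\]
The \emph{ratio} of an arc $x\to y$ is $\lambda_y(\{x\})$, the mass of
$x$ relative to $y$. Along a Borel partial injection that follows arcs,
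it is the Radon--Nikodym derivative. The arcs that have positive ratio
or lie on closed paths form a locally countable Borel graph, so
countably many such injections cover them. By the chain rule, almost
everywhere the ratios along any closed path multiply to $1$, and the
positive ratios extend to the Radon--Nikodym cocycle of the graph they
define. We may assume this everywhere, after deleting a null set and
all vertices from which it can be reached.

An arc is \emph{unit} if its ratio is within $\sqrt\delta$ of $1$. A
vertex is \emph{heavy} if it receives an arc of ratio greater than
$1+2n\delta$. The \emph{major neighbors} of $z$ are its out-neighbors
and the tails of the unit arcs into $z$. We record three consequences.
\begin{enumerate}
\item[(W1)] A closed path of length at most $2T$ without heavy vertices
consists of unit arcs.
\item[(W2)] If $|A|\le T^2$ and $A$ is connected by unit arcs, ignoring
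directions, then all relative masses in $A$ are $1+O(T^2\sqrt\delta)$.
This includes the ratios of all arcs in $A$, so $A$ has maximum degree
at most $2n$.
\item[(W3)] A vertex receives at most $n$ unit arcs, and
$\int\sum_v f(v)\,d\nu(z)=O(\int f)$ for $f\ge0$, where $v$ runs over
the major neighbors of $z$.
\end{enumerate}
(For (W2), note that the arcs within components of the graph of unit
arcs form a locally countable graph, so we may assume as above that
their ratios are positive.)

Let $\Lambda_z$ be $\lambda_z$ plus the counting measure on $N^+(z)$.
Its mass is at most $2n+n\eps$. Given a coloring $c'$, the \emph{load}
of a color $a$ at $z$ is $\Lambda_z(\{c'=a\})$, and its load \emph{off}
$A$ is $\Lambda_z(\{c'=a\}\setminus A)$. A color is \emph{available} at
$z$ if no out-neighbor of $z$ has it. A hole is \emph{loose} if some
color has load at most $1-\delta$ there, and \emph{tight} otherwise. At
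a tight hole all loads lie between $1-\delta$ and $1+2n\delta$. Such a
hole is not heavy, and it has $n$ out-neighbors with $n$ distinct
colors.

\medskip\noindent\emph{Moving the holes.}
From here through Lemma~\ref{lem:holes}, fix a stable coloring $c$, put
$U=U(c)$ and $p=\nu(U)$, and assume for a contradiction that
$p>e^{-k^3}$.

The \emph{weight} of a Borel family of paths is
$\int\sum_\pi n^{-|\pi|}\,d\nu(x)$, where $\pi$ runs over its members
starting at $x$. Extending the paths in all possible ways by at most
$T$ steps, at either end, multiplies the weight by at most $O(T)$. A
nonnegative quantity is \emph{negligible} if its expectation is at most
$e^{-\Omega(k)}p$. A set or a family of paths is negligible if its
measure or weight is. Multiplication by a fixed power of $T/\delta$
preserves negligibility.

A random coloring $c'$ is \emph{admissible} if
\[
 \Ex\,d(c,c')\le T^{O(1)}p\qquad\text{and}\qquad
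 \Ex\,\nu(U(c'))\le(1+e^{-\Omega(k)})p .
\]
By stability and \eqref{eq:lock}, the first condition implies
\begin{equation}\label{eq:opt}
 \Ex\,\nu(U(c'))\ge(1-e^{-\Omega(k)})p .
\end{equation}
The constants in a conclusion about $c'$ depend on those in its
admissibility. Every coloring we use arises from $c$ by a bounded
number of the constructions below, so in the end they depend only
on~$n$.

A \emph{round} with a Borel set $S$ \emph{frozen} is the following
operation. Every hole outside $S$ picks an available color uniformly at
random. Then every vertex whose color, old or new, has just been picked
by one of its out-neighbors becomes a hole. The result is again a
coloring. Put $Q_Sf=\one_Sf+P(\one_{X\setminus S}f)$.

\begin{lemma}[random recoloring]\label{lem:rounds}
Let $c'$ be admissible, let $S$ be a random set chosen in advance, and
let $c''$ arise from $c'$ by $t\le T$ rounds with $S$ frozen. Put
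$b=Q_S^t\one_{U(c')}$. Then $c''$ is admissible, and
\[
 b(x)-\Pr\bigl(x\in U(c'')\mid c',S\bigr)
\]
is nonnegative and has negligible integral.
\end{lemma}

\begin{proof}
A hole has at least $n$ available colors, so it picks the color of a
given in-neighbor with probability at most $1/n$. The union bound and
induction give nonnegativity. By \eqref{eq:sub},
$\int Q_Sf\le(1+\eps)\int f$ for $f\ge0$. Every vertex that changes is
a hole at some time. Hence $c''$ is admissible, and \eqref{eq:opt}
gives the last assertion.
\end{proof}

Expanding $Q_S^t$ shows that
\begin{equation}\label{eq:b}
 b(v)=\sum_\pi n^{-|\pi|}\qquad(v\in S),
\end{equation}
where $\pi$ runs over the paths of length at most $t$ from $v$ to
$U(c')$ that avoid $S$ after their first vertex.

Call a Borel family of paths of length at most $T$ \emph{rare} if, in
every admissible coloring, its members ending at holes form a
negligible family. Rare families have the following property.
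\begin{enumerate}
\item[(R)] In every admissible coloring $c'$, the paths $\pi_1\pi\pi_2$
that end at a hole, with $\pi$ in the family and
$|\pi_1|,|\pi_2|\le T$, form a negligible family.
\end{enumerate}
Indeed, summing over all $\pi_2$ of length $t$ produces the factor
$P^t\one_{U(c')}$ at the end of $\pi$. Lemma~\ref{lem:rounds} with
$S=\varnothing$ replaces this factor, up to a negligible error, by the
probability of being a hole of $c''$.

\begin{lemma}[repairs]\label{lem:repair}
In an admissible coloring $c'$ the loose holes form a negligible set.
Moreover, let $V\subseteq U(c')$ be Borel, and let $(A_v)_{v\in V}$ be
a Borel family of sets connected by unit arcs, with $v\in A_v$ and
$|A_v|\le T^2$, such that no vertex lies in more than $T^2$ of them.
Then $V$ is negligible in each of the following cases.
\begin{enumerate}
\item Each $A_v$ has a total proper $2n$-coloring $f_v$ such that the
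loads of $f_v(z)$ at $z$ off $A_v$, for $z\in A_v$, sum to at most
$1-\gamma/2$.
\item No $A_v$ is a Gallai tree, and all loads at its vertices are
within $O(\gamma)$ of integers.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), by (W2), the loads at $z\in A_v$ off $A_v$ are within
$O(\gamma)$ of integers and sum to at most $2n-\deg_{A_v}(z)+o(1)$. So
at least $\deg_{A_v}(z)$ of them are $O(\gamma)$. Coloring $A_v$ from
the lists of these colors reduces (2) to (1). We treat loose holes
together with (1), taking $A_v=\{v\}$ and letting $f_v(v)$ be a color
of load at most $1-\delta$.

Select each $v\in V$ with probability $\theta=\delta^2$. Recolor the
selected sets $A_v$ by $f_v$, breaking ties in a Borel way, and uncolor
the tails of all monochromatic arcs. A color of load less than $1$ off
$A_v$ appears on no out-neighbor outside $A_v$. So there are two kinds
of tails $x$. Either $N^+[x]$ meets two selected sets, or $x\notin A_v$
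has an arc to some $z\in A_v$ with $v$ selected and $c'(x)=f_v(z)$. The
first kind has expected measure $O(\theta^2T^4)\nu(V)$. By (W2) and the
load bound, the second has expected measure at most
$\theta(1-\delta)\nu(V)$. The selected holes have expected measure
$\theta\nu(V)$. Thus the expected measure of the holes drops by at
least $\theta\delta\nu(V)/2$, while the expected measure changed is
$O(p)$. Now apply \eqref{eq:opt}.
\end{proof}

An \emph{exit} of a colored vertex $z$ is a major neighbor $v$ such
that every color other than that of $z$ has load at least $1-\gamma$ at
$z$ off $\{v\}$. Holes have no exits. If $v$ is an exit, then the mass
of $\Lambda_z$ off $\{v\}$ is at most $2n-1+O(\gamma)$. So these $2n-1$
loads are all $1+O(\gamma)$, and holes other than $v$ carry mass
$O(\gamma)$. In particular, all loads at $z$ are within $O(\gamma)$ of
integers. A second exit $v'$ must be colored, and it carries almost the
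whole load of its color off $\{v\}$. That color also has load nearly
$1$ off $\{v'\}$, so it is the color of $v$. A third exit would make
its load off $\{v\}$ nearly $2$. Hence \emph{a vertex has at most two
exits, and two exits have the same color and so are nonadjacent}.

\begin{lemma}[exits]\label{lem:exits}
Let $c'$ be admissible. Apart from a negligible family, every path of
length at most $T$ from a vertex $z$ to a hole other than $z$ makes its
last visit to $N[z]$ at an exit of $z$. In particular, the paths of
length at most $T$ between distinct holes form a negligible family.
\end{lemma}

\begin{proof}
Let $S_0,S_1$ be independent random sets, each containing every vertex
independently with probability $1/T$, and put
$S=S_0\cup\{x:N^+[x]\cap S_1\ne\varnothing\}$.

First let $z$ be a hole. At the cost of a factor $T+1$, we need only
count paths that do not return to $z$. With probability $\Omega(1/T)$
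such a path meets $S_0$ exactly in $z$. Run $T$ rounds with $S_0$
frozen. By \eqref{eq:b} the path then contributes to $b(z)-1$, whose
integral over $S_0\cap U(c')$ is negligible by Lemma~\ref{lem:rounds}.

Next call a colored vertex $z$ \emph{exposed} if some major neighbor
$v$ is a hole and some color $a\ne c'(z)$ has load less than $1-\gamma$
at $z$. We claim that the exposed vertices of any admissible coloring
form a negligible set. Suppose that $v\to z$. By (W3) and
Lemma~\ref{lem:repair} we may assume that $v$ is tight, so $c'(z)$ has
load $O(\delta)$ at $v$ off $\{z\}$. Then Lemma~\ref{lem:repair}(1)
applies to $A_v=\{v,z\}$, with $f_v(v)=c'(z)$ and $f_v(z)=a$. Suppose
instead that $z\to v$, and run one round with $S$ frozen. With
probability $T^{-O(1)}$ we have $z\in S_1$,
$N^+(z)\setminus\{v\}\subseteq S_0$, and $v\notin S$. Then $v$ is the
only unfrozen vertex of $N[z]$, and $b(z)\ge1/n$. If $z$ becomes a
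hole, then $v$ has picked $c'(z)\ne a$, so $z$ is loose.
Lemmas~\ref{lem:rounds} and~\ref{lem:repair} prove the claim.

Now consider paths from a colored vertex $z$ whose last vertex $v$ in
$N[z]$ is not an exit. Note that $v\ne z$. Heavy holes are loose, so by
(R) we may discard paths containing heavy vertices. Then $v$ is a major
neighbor, by (W1). At the cost of a factor $T+1$, it suffices to bound
$\int\sum_\pi n^{-|\pi|}\,d\nu(z)$, where $\pi$ runs over the final
segments from $v$ onwards.

With probability $T^{-O(1)}$ we have $z\in S_1$ and
$N^+(z)\subseteq S_0$, and hence $N[z]\subseteq S$. Given this event,
each $\pi$ avoids $S$ after its first vertex with probability at least
$(1-1/T)^{(n+2)T}=\Omega(1)$, because the later vertices lie outside
$N[z]$. Run $T$ rounds with $S$ frozen. By \eqref{eq:b}, (W3), and
Lemma~\ref{lem:rounds}, it remains to bound the measure of those $z$
for which $N[z]\subseteq S$ and some major neighbor $v$ that was not an
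exit is now a hole. Vertices of $N[z]$ can only have lost their colors.
So each such $z$ is now exposed or loose, and these vertices form a
negligible set.
\end{proof}

\medskip\noindent\emph{Clean paths.}
A \emph{cluster} is a strongly connected set of at most $\log k$
vertices, none of them heavy. It has no bridge, and its arcs are unit
by (W1). A vertex is \emph{plain} if it receives $n$ unit arcs; in
every coloring its loads are within $O(\gamma)$ of integers. Consider
the sets of at most $T^2$ plain vertices that are connected by unit
arcs and are not Gallai trees. Their intersection graph has bounded
degree, so by \cite{KST} there is a Borel maximal disjoint family
$\mathcal K$ of them.

A vertex is \emph{forbidden} if it is heavy, has fewer than $n$
out-neighbors, lies in a member of $\mathcal K$, or lies in a cluster
that is not a Gallai tree. An arc $u\to v$ is \emph{forbidden} if some
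cluster contains a triangle $\{u,u',x\}$ with $u'\to v$ and
$v\notin N[x]$. A path is \emph{clean} if it contains no forbidden
vertex or arc, and no vertex on it is preceded by $n+1$ distinct
in-neighbors of that vertex. Note two immediate facts.
\begin{enumerate}
\item[(C1)] Lemma~\ref{lem:gallai} applies to any cluster $C$ without
forbidden vertices, and exactly $e(C)$ arcs leave $C$.
\item[(C2)] If a clique $C$ inside a cluster sends two unforbidden arcs
to a vertex $v\notin C$, then $v$ is adjacent to all of $C$.
\end{enumerate}

\begin{lemma}[clean paths]\label{lem:clean}
The unclean paths of length at most $T$ form a rare family.
\end{lemma}

\begin{proof}
By (R) it suffices to treat each defect at the end of the path. Let
$c'$ be admissible and let $v$ be a hole. We may assume that $v$ is
tight. Let $B$ be the set of starting points of paths of length at most
$\log k$ that violate Lemma~\ref{lem:exits}. Since
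$n^{\log k}=k^{O(1)}$, the set $B$ is negligible, and so is the set of
vertices sharing a cluster with a point of $B$.

If $v$ lies in a member of $\mathcal K$, use Lemma~\ref{lem:repair}(2).
If $v$ lies in a cluster that is not a Gallai tree, we may assume that
the cluster avoids $B$. Then all its other vertices have exits, and
Lemma~\ref{lem:repair}(2) applies again. If $u\to v$ is forbidden, with
triangle $\{u,u',x\}$, then $x\in B$, because the adjacent vertices
$u,u'$ cannot both be exits of $x$.

Finally, consider paths to $v$ through $n+1$ distinct in-neighbors
$u_0,\dots,u_n$ of $v$. By Lemma~\ref{lem:exits} we may assume that all
$u_i$ are colored. Run one round with nothing frozen. If $c'(u_i)$ is
not available at $v$, then the difference in Lemma~\ref{lem:rounds} is
at least $1/n$ at $u_i$, so such vertices form a negligible set.
Otherwise two of the $u_i$ share one of the $n$ available colors. With
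probability $1/n$ both become holes, and then part of the path joins
two distinct holes. Apply Lemma~\ref{lem:exits} to the new coloring.
\end{proof}

Let $H$ be the digraph of unit arcs on the unforbidden vertices. Its
in- and out-degrees are at most $n$. Put $h(y,u)=\sum_\pi n^{-|\pi|}$,
summed over the paths in $H$ from $y$ to $u$ of length at most $T$.

\begin{lemma}[transience]\label{lem:transience}
We have $h=O(1)$. For every vertex $u$ and every $\beta\ge4/T$, only
$O(\beta^{-2})$ vertices $y$ satisfy $h(y,u)\ge\beta$ or
$h(u,y)\ge\beta$.
\end{lemma}

\begin{proof}
Let $Y$ be a set of at most $T^2$ vertices of $H$, of which $m$ are not
plain, and suppose that it spans $n|Y|-r$ arcs of $H$. Counting
in-degrees gives $r\ge m$. By maximality of $\mathcal K$, each
$H$-component of the plain part of $Y$ induces a Gallai tree in $G$. So
Lemma~\ref{lem:gallai} gives $r\ge(|Y|-m)/(8n)-nm$. Together these
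yield $r\ge\alpha|Y|$ for a constant $\alpha>0$.

The usual Cheeger argument follows. Let $f\ge0$ be supported on at most
$T^2$ vertices of $H$, and use the $\ell^2$ norm for counting measure.
By considering level sets, the sum of $\min(f(x)^2,f(y)^2)$ over the
arcs $x\to y$ of $H$ is at most $(n-\alpha)\|f\|^2$. The sum of the
minima and the maxima together is at most $2n\|f\|^2$. Let $P_H$ be the
restriction of $P$ to the arcs of $H$. By Cauchy--Schwarz,
$\langle f,P_Hf\rangle\le\rho\|f\|^2$, where
$\rho=\sqrt{1-\alpha^2/n^2}<1$.

Take $f=\max(h(\cdot,u)-2/T,0)$. Its support has size at most $T^2$,
since $\sum_yh(y,u)\le T+1$. Also $f\le\one_{\{u\}}+P_Hf$. Hence
$\|f\|^2\le\|f\|+\rho\|f\|^2$, so $\|f\|=O(1)$. The same argument
applies with all arcs reversed.
\end{proof}

From now on $E(z)$ is the set of exits of $z$ in $c$. Let $M$ be the
set of vertices with $n$ out-neighbors, all of which are exits. Thus
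$M=\varnothing$ when $n\ge3$. Let $s(z)$ be the probability that the
walk from $z$ reaches $E(z)$ within $T$ steps and is clean up to and
including its first visit there.

Let $D(z)$ be the set of vertices reachable from $z$ without entering
$E(z)$. Put $E^+(z)=E(z)\cap N^+(z)$, and let $E^-(z)$ consist of the
other exits that receive an arc from $D(z)$; these are in-neighbors of
$z$. Finally put $A(z)=D(z)\cup E^-(z)$.

\begin{lemma}[confinement]\label{lem:confine}
There are constants $R_0$ and $\eta\in(0,1)$ such that, if $z\notin M$
and $s(z)>1-\eta$, then $A(z)$ is strongly connected and has at most
$R_0$ vertices.
\end{lemma}

\begin{proof}
We drop $z$ from the notation. Note that $|E^+|\le\min(2,n-1)$. Let
$\pi$ be a path in $D$ from $z$ to some $y\ne z$, and continue it by
the random walk. The continuation \emph{succeeds} if it reaches $E^+$
before $E^-\cup\{z\}$, and the whole path from $z$ up to that moment is
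clean and has length at most $T$. We claim that it fails with
probability at least a constant $\eta_1>0$.

For $v\in E^+$ let $i_v$ be the number of distinct in-neighbors of $v$
on $\pi$, and put $j(\pi)=\sum_v\min(i_v,n+1)\le2n+2$. Let $q_j$ be the
infimum of the failure probability over all $\pi$ with $j(\pi)\ge j$,
or $1$ if there is no such path. As $q_{2n+3}=1$, it suffices to prove
$q_j=\Omega(q_{j+1})$.

Fix $\pi$ with $j(\pi)\ge j$. Let $I$ be the set of its vertices that
have an arc to some $v\in E^+$ with $i_v\le n$, so $|I|\le2n$. By
Lemma~\ref{lem:transience}, all but a constant number $R_1$ of vertices
$y'$ satisfy $\sum_{u\in I}h(y',u)\le1/2$. Let $Y$ be the set of
vertices reachable from $y$ without entering $E\cup\{z\}$.

Suppose that $|Y|>R_1$. Then some path in $Y$ of length at most $R_1$
leads from $y$ to such a $y'$. A continuation that follows this path
and succeeds without increasing $j(\cdot)$ must enter $E^+$ from a
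vertex $u\in I$. It then contains a clean closed path through $y'$ and
$u$, which lies in $H$ by (W1). So with probability at least
$n^{-R_1}/2$ the continuation either fails or increases $j(\cdot)$
while still in $Y$. By the strong Markov property it fails with
probability at least $n^{-R_1}q_{j+1}/2$.

Suppose that $|Y|\le R_1$. Take a strong component $C$ of $Y$ with no
arc to the rest of $Y$. In boundedly many steps the walk can go to $C$,
visit all its vertices, and leave by any prescribed arc. We are done if
$C$ has a forbidden vertex or one of these continuations fails.
Otherwise all arcs leaving $C$ end in $E^+$. Each vertex of $E^+$
receives at most $n-1$ of them, because $z\notin C$ is one more
in-neighbor on the path. By (C1), $n\le e(C)\le(n-1)|E^+|$. So
$|E^+|=2$, $n\ge3$, and some vertex of $E^+$ receives two arcs from
$C$. Lemma~\ref{lem:gallai} gives $C=K_{2n}$, and (C2) produces a
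$K_{2n+1}$. This proves the claim.

A walk that begins with $\pi$ and is counted by $s(z)$ either succeeds
or first reaches $E^-\cup\{z\}$. In the second case it gets there along
a path in $H$, by (W1). So the second case has conditional probability
at most $\sum_{u\in E^-\cup\{z\}}h(y,u)$. This is at most $\eta_1/2$
for all but a constant number of $y$. Hence there is a constant $R_2$
such that $|D|>R_2$ implies $s(z)\le1-\eta$, where
$\eta=n^{-R_2}\eta_1/2$. The same bound holds if $|D|\le R_2$ and some
$y\in D$ has no path in $A$ to $E^-\cup\{z\}$, since the second case is
then impossible. Otherwise $A$ is strongly connected, and we take
$R_0=R_2+2$.
\end{proof}

\begin{lemma}[escape]\label{lem:escape}
There is a constant $R$ such that every $z_0\notin M$ starts a path of
length at most $R$ that is unclean or ends at a vertex $z$ with
$s(z)\le1-\eta$.
\end{lemma}

\begin{proof}
Suppose not, with $R$ large in terms of $R_0$. All vertices considered
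below can be reached from $z_0$ in $O(R_0)$ steps, and all paths have
length $O(R_0^2)$. So the paths are clean, and Lemma~\ref{lem:confine}
applies to each such vertex $z\notin M$.

For such a $z$, the set $A=A(z)$ is a cluster. It contains an
out-neighbor of $z$, so $|A|\ge3$. Each vertex of $E^+$ receives at
most $n$ arcs from $A$, since a path can visit all of $A$ before going
there. Every other arc leaving $A$ starts in $E^-$. Thus
\[
 n\le e(A)\le n|E^+|+(n-1)|E^-|\le3n-3,
\]
where for $n=2$ we use $|E^+|\le1$. By Lemma~\ref{lem:gallai}, $A$ is a
clique. Exits are nonadjacent, so $|E^-|\le1$, and therefore
$E^+\ne\varnothing$.

Suppose that $E^+=\{v,v'\}$. Then $n\ge3$ and $E^-=\varnothing$. One of
$v,v'$ receives two arcs from $A$ and is adjacent to all of $A$, so
$|A|<2n$ and $e(A)\ge2n-1$. Hence one of them, say $v$, receives $n$
arcs from $A$, and the other receives at least $n-1\ge2$. By (C2),
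$A\cup\{v\}$ is a clique. As $M=\varnothing$, the previous paragraph
applies to $v$, so $A(v)$ contains an in-neighbor of $v$. This
in-neighbor lies in $A$, since otherwise a path could visit $n+1$
in-neighbors of $v$ and then $v$. So $A\cup A(v)$ is a cluster
containing $A\cup\{v\}$. Now (C2) makes $v'$ adjacent to $v$, a
contradiction.

Therefore $E^+=\{v\}$. If $E^-=\varnothing$, then $e(A)=n$ and
$A=K_{2n}$, and $A\cup\{v\}$ is a clique by (C2), which is impossible.
So $E^-=\{v'\}$. As $v$ is not adjacent to $v'\in A$, it receives only
the arc $z\to v$ from $A$. Hence $e(A)\le n$, so $A=K_{2n}$, and all
arcs leaving $A$ start at $z$ or $v'$.

Take $z=z_0$ and choose $u\in A\setminus\{z,v'\}$. The out-neighbors of
$u$ lie in $A$ and are adjacent to one another, so $u\notin M$. By the
above, $A(u)$ is a $K_{2n}$ containing $u$ and all but exactly one of
its out-neighbors. So $A$ and $A(u)$ are distinct and share at least
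two vertices. Their union is a $2$-connected cluster containing $K_4$.
Being a Gallai tree, it is a clique on more than $2n$ vertices, a
contradiction.
\end{proof}

\begin{lemma}[flatness]\label{lem:flat}
Put $g=\sum_{t<T}P^t\one_U$ and $\xi=k^2\sqrt T\,p$. Then
$\int g=(1+o(1))Tp$, and
\begin{equation}\label{eq:flat}
 \int\sum_{y\in N^+(x)}|g(x)-g(y)|\,d\nu(x)=O(\xi),\qquad
 \int_{X\setminus\Lk(c)}g=O(\xi).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, \eqref{eq:opt}, and Lemma~\ref{lem:rounds},
$\int P^t\one_U=(1+o(1))p$ for $t\le T$. This gives the first assertion
and $\int|g-Pg|\le3p$. Let $\phi(a)=(a+p)\log(1+a/p)$. Then
$\phi(0)=0$ and $\phi''(a)=1/(a+p)$. Since $p>e^{-k^3}$, we have
$0\le\phi'=O(k^3)$ on $[0,T]$. Hence
\[
 \int\bigl(P(\phi\circ g)-\phi\circ Pg\bigr)
 \le\eps\int\phi\circ g+O(k^3)\int|g-Pg|=O(k^3p).
\]
Give missing out-neighbors the value $0$ and apply Taylor's formula at
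$Pg(x)$. This shows that the integrand on the left is at least
\[
 \frac1{2n}\sum_{y\in N^+(x)}\frac{(g(y)-Pg(x))^2}{nPg(x)+p}.
\]
The denominator has integral $O(Tp)$, so Cauchy--Schwarz gives the
first bound in \eqref{eq:flat}.

Recall that $g(z)$ counts paths from $z$ to $U$. If $z\in U$, then by
Lemmas~\ref{lem:exits} and~\ref{lem:clean} only clean closed paths
matter. These lie in $H$, so $\int_Ug=O(p)$. If $z\notin U$, only clean
paths meeting $E(z)$ matter. Splitting them at the first visit gives
\[
 g(z)\le s(z)\max_{v\in E(z)}g(v)
 \le s(z)g(z)+\sum_{v\in E(z)}|g(v)-g(z)|,
\]
where the first inequality holds up to an error with negligible
integral, and an empty maximum is $0$. Exits are major neighbors, so
the last sum has integral $O(\xi)$. Thus
$\int_{\{s\le1-\eta\}}g=O(\xi)$.

For $z\notin M$ choose a path as in Lemma~\ref{lem:escape}, in a Borel
way, and let $z'$ be its endpoint. The integral of $|g(z)-g(z')|$ is
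$O(\xi)$. The integral of $g(z')$ is negligible over the $z$ with an
unclean path, by (R), and is $O(\xi)$ over the others, by
\eqref{eq:sub}. So $\int_{X\setminus M}g=O(\xi)$. This finishes the
proof for $n\ge3$.

Let $n=2$ and $z\notin\Lk(c)$. Either $N^+[z]\not\subseteq M$, or $z$
has an out-neighbor $y\in M$ whose two exits have color $c(z)$.
Vertices of the first kind contribute $O(\xi)$. For $y\in M$, the color
class of its exits has $\lambda_y$-measure $O(\gamma)$. So vertices of
the second kind contribute $O(\xi)+O(\gamma)\int g=O(\xi)$.
\end{proof}

\begin{lemma}[few holes]\label{lem:holes}
Every stable coloring $c$ satisfies $\nu(U(c))\le e^{-k^3}$.
\end{lemma}

\begin{proof}
We refute the standing assumption $p>e^{-k^3}$. For $n\ge3$ this is
immediate from Lemma~\ref{lem:flat}, as $\Lk(c)=\varnothing$ and
$\xi=o(Tp)$. Let $n=2$, and let $c=c_0,c_1,\dots,c_T$ be obtained by
rounds with nothing frozen. We show that the holes unlock so many
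vertices that $\Phi$ decreases.

We have $1-\psi^c_L\le\sum_{t\le L}P^t\one_{X\setminus\Lk(c)}$. For
$0\le f\le1$, \eqref{eq:flat} gives
$\int gPf\le(1+\eps)\int gf+O(\xi)$. Iterating,
\begin{equation}\label{eq:psi}
 \int(1-\psi^c_L)\,g=O(L^2\xi)=o(Tp).
\end{equation}
A vertex $y$ changes with probability at most $g(y)+P^T\one_U(y)$, and
being locked depends only on the vertices within two steps. So
\eqref{eq:flat} also gives
\begin{equation}\label{eq:new}
 \Ex\,\nu\bigl(\Lk(c_T)\setminus\Lk(c)\bigr)=O(\xi).
\end{equation}

Fix $z\in\Lk(c)$. Put $J=N^+(z)$, and let $J'\subseteq J$ be the set of
out-neighbors of $z$ in $H$. Let $r(z)$ be the probability that the
random walk from $z$ in the reverse of $H$ hits $J'$ within $T$ steps,
with $r(z)=0$ if $z$ is forbidden. We claim that $r(z)\le1-\Omega(1)$.
Let $Y$ be the set of vertices this walk can reach while avoiding $J'$.
If $|Y|$ exceeds a suitable constant, then by
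Lemma~\ref{lem:transience} the walk can reach, in boundedly many steps,
some $u\in Y$ with $\sum_{v\in J'}h(v,u)\le1/2$. If $Y$ is bounded and
has a vertex of in-degree less than $2$ in $H$, the walk can die there.
In the remaining case, take a strong component $C$ of
$H\restriction(Y\cup J')$ that receives no arc from another component.
Each vertex of $C\cap Y$ has two in-neighbors in $C$, and each vertex
of $C\cap J'$ has the in-neighbor $z$ in $C$. By (C1),
$2\le e(C)\le|C\cap J'|\le2$, so $C$ is a clique containing $J$. This
is impossible, since the two vertices of $J$ have the same color. The
claim follows.

For $1\le t<T$ let $B_t(z)$ be the event that $z$ is a tight hole of
$c_t$ and no vertex of $J$ is a hole at any later time. On this event
the vertices of $J$ have different colors from time $t$ on, so
$z\notin\Lk(c_T)$. Moreover $z$ is never a hole again, so these events
are disjoint.

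Condition on $c_t$, with $z$ a tight hole. Until a hole appears in $J$,
the process agrees with the one in which $J$ is frozen. By the
first-moment bound of Lemma~\ref{lem:rounds} and \eqref{eq:b}, the
probability that one appears is at most $\sum_\pi n^{-|\pi|}$. Here
$\pi$ runs over the paths of length at most $T-t$ from $J$ to $U(c_t)$
that do not return to $J$. Prefix $z$ to each of them. By
Lemmas~\ref{lem:exits} and~\ref{lem:clean}, up to a negligible error
after integration, only those that become clean closed paths matter.
These lie in $H$, and reversing them shows that they contribute at most
$r(z)$. Since loose holes are negligible, Lemma~\ref{lem:rounds} and
\eqref{eq:psi} give
\[
 \Ex\int_{X\setminus\Lk(c_T)}\psi^c_L
 \ge\sum_{t=1}^{T-1}\int\psi^c_L(z)\Pr(B_t(z))\,d\nu(z)
 \ge\Omega(1)\int\psi^c_L\,g-O(p)=\Omega(Tp).
\]
By \eqref{eq:lock} and \eqref{eq:new},
$\Ex\int\psi^{c_T}_L\le\int\psi^c_L-\Omega(Tp)$. On the other hand,
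$\Ex\,\nu(U(c_T))\le p+O(\eps Tp)$ and $\Ex\,d(c,c_T)=O(Tp)$. As
$\eps=o(2^{-k})$, this contradicts stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first color almost every vertex, still assuming that there is no
$K_{2n+1}$.

\emph{Step 1: iteration over scales.}
Let $k_0$ be a large perfect square, and put
\[
 k_{j+1}=k_j^2,\qquad \eps_j=8^{-k_j},\qquad
 L_j=8^{\sqrt{k_j}},\qquad \beta_j=e^{-10k_j}.
\]
Write $\mu P^t$ for the measure $B\mapsto\int P^t\one_B\,d\mu$. The
envelope
\[
 \nu_j=\frac{\eps_j}{1+\eps_j}\sum_{t\ge0}(1+\eps_j)^{-t}\mu P^t
\]
satisfies \eqref{eq:sub} with $\eps=\eps_j$, and
$\mu\le2\cdot8^{k_j}\nu_j$. Put
\[
 \Delta_j(c)=\nu_j(U(c))+\int\psi^c_{L_j}\,d\nu_j\le2 .
\]

Start with the empty coloring $c_0$. Given $c_j$, use the parameters
\[
 k=k_j,\qquad L=L_j,\qquad \nu=\tfrac12(\nu_j+\beta_j\nu_{j+1}).
\]
Then \eqref{eq:sub} holds, and
$\Phi(c_j)\le\frac12\Delta_j(c_j)+\beta_j$. Colorings modulo $\nu$-null
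sets form a complete metric space under $d$: a rapidly Cauchy sequence
converges to its pointwise limit, left uncolored where there is none.
The function $\Phi$ is continuous and nonnegative. So Ekeland's
variational principle \cite{Ek} gives a stable coloring $c_{j+1}$ with
$\eps_j\,d(c_j,c_{j+1})\le\Phi(c_j)$. Since $L_{j+1}=8^{k_j}$,
Lemmas~\ref{lem:locked} and~\ref{lem:holes} yield
\[
 \Delta_{j+1}(c_{j+1})\le4e^{-k_j^3}/\beta_j\le\beta_{j+1}.
\]
Therefore, for $j\ge1$,
\[
 \mu(U(c_j))\le2\cdot8^{k_j}\beta_j,\qquad
 \mu\{c_j\ne c_{j+1}\}\le6\cdot64^{k_j}\beta_j .
\]
Both bounds are summable. By Borel--Cantelli, the $c_j$ converge to a
Borel proper $2n$-coloring of a $\mu$-conull Borel set.

\emph{Step 2: cliques and the forward core.}
Now let $G_F$ be arbitrary. A copy of $K_{2n+1}$ has $n(2n+1)$ edges,
so each of its vertices has $n$ out-neighbors in it. Hence no arc
leaves the copy. Counting edges again, every nonempty proper subset of
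the copy has an arc leaving it. So the copy is the set of vertices
reachable from any one of its points, and distinct copies are disjoint.
Using a Borel linear order, choose a Borel set $Z$ consisting of one
vertex from each copy. It is independent, and we give it the extra
color. The graph $G'=G_F\restriction(X\setminus Z)$ has no $K_{2n+1}$
and is generated by $n$ Borel functions: redefine $F_i(x)=x$ whenever
$F_i(x)\in Z$.

Let $w_1,w_2,\dots$ list the compositions of the original $F_i$,
including the identity, and put $\mu'=\sum_m2^{-m}(w_m)_*\mu$. Step~1
gives a Borel proper $2n$-coloring of a Borel set
$Y\subseteq X\setminus Z$ with $\mu'(Y\cup Z)=1$. The Borel set
$X_0=\bigcap_mw_m^{-1}(Y\cup Z)$ is forward-invariant and $\mu$-conull.
We keep the colors on $X_0\cup Z$.

\emph{Step 3: extension to all vertices.}
For $x\notin X_0\cup Z$, let $a(x)$ be the number of its neighbors in
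$X_0\setminus Z$. All of them are out-neighbors. Give $x$ the list of
the at least $2n-a(x)$ ordinary colors that they do not use. By
compactness it suffices to color each finite subset of
$X\setminus(X_0\cup Z)$ from these lists. A minimal counterexample $B$
has $\deg_B(x)\ge2n-a(x)$ for all $x\in B$, whereas counting arcs gives
\[
 \sum_{x\in B}\deg_B(x)\le2\sum_{x\in B}(n-a(x)).
\]
So $a$ vanishes on $B$, all lists are full, and $B$ is $2n$-regular.
Since $2n\ge4$ and $B$ contains no $K_{2n+1}$, Brooks's theorem colors
$B$, a contradiction.

The resulting proper coloring of $X$ is Borel on $X_0$, and hence
$\mu$-measurable. It uses the extra color exactly on $Z$. As $\mu$ was
arbitrary, the stated equivalences follow.
\end{proof}

\begin{remark}
The argument depends on measure throughout. It does not decide whether
$2n$ colors also suffice for Baire measurable colorings of
$K_{2n+1}$-free graphs $G_F$.
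\end{remark}

\begin{thebibliography}{BHSW}

\bibitem[ABBE]{ABBE}
P.~Aboulker, M.~Bonamy, N.~Bousquet, and L.~Esperet,
\emph{Distributed coloring in sparse graphs with fewer colors},
arXiv:1802.05582, 2018.

\bibitem[BHSW]{BHSW}
A.~Bernshteyn, E.~Hou, F.~Shinko, and F.~Weilacher,
\emph{Randomized Borel $(2d+1)$-coloring of digraphs},
arXiv:2609.21286, 2026.

\bibitem[Br]{Br}
R.~L. Brooks,
\emph{On colouring the nodes of a network},
Proc. Cambridge Philos. Soc. \textbf{37} (1941), 194--197.

\bibitem[Ch]{Chen}
J.~Chen,
\emph{Borel $(2n+1)$-coloring for bounded degree function graphs},
arXiv:2611.19846, 2026.

\bibitem[CMT]{CMT}
C.~T. Conley, A.~S. Marks, and R.~D. Tucker-Drob,
\emph{Brooks's theorem for measurable colorings},
Forum Math. Sigma \textbf{4} (2016), e16.

\bibitem[Ek]{Ek}
I.~Ekeland,
\emph{On the variational principle},
J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem[ERT]{ERT}
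P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor,
\emph{Choosability in graphs},
Congr. Numer. \textbf{26} (1980), 125--157.

\bibitem[Ga]{Ga}
T.~Gallai,
\emph{Kritische Graphen I},
Publ. Math. Inst. Hungar. Acad. Sci. \textbf{8} (1963), 165--192.

\bibitem[KM]{KM}
A.~S. Kechris and A.~S. Marks,
\emph{Descriptive graph combinatorics}, manuscript, 2020.

\bibitem[KST]{KST}
A.~S. Kechris, S.~Solecki, and S.~Todor\v{c}evi\'c,
\emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[KV]{KV}
V.~A. Kaimanovich and A.~M. Vershik,
\emph{Random walks on discrete groups: boundary and entropy},
Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[Ma]{Marks}
A.~S. Marks,
\emph{A determinacy approach to Borel combinatorics},
J. Amer. Math. Soc. \textbf{29} (2016), 579--600.

\bibitem[PG1]{PG}
J.~de~J. Pelayo G\'omez,
\emph{The measure half of the $2n+1$ problem},
arXiv:2609.19038, 2026.

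\bibitem[PG2]{PGB}
J.~de~J. Pelayo G\'omez,
\emph{The Baire half of the $2n+1$ problem},
arXiv:2612.29958, 2026.

\bibitem[PS]{PS}
A.~Panconesi and A.~Srinivasan,
\emph{The local nature of $\Delta$-coloring and its algorithmic
applications}, Combinatorica \textbf{15} (1995), 255--280.

\end{thebibliography}
\end{document}
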